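\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}
\title{Dihedral surgery on knots of crosscap number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot in $S^3$ with an integral elliptic surgery is conjectured to be primitive/primitive or primitive/Seifert. We prove this when the surgery slope is the boundary slope of a once-punctured Klein bottle spanning the knot, and we show that the dual knot is then determined by its homology class. The proof computes the sutured Floer homology of the complement of the Klein bottle.
\end{abstract}

\section{Introduction}

The elliptic manifolds that arise from surgery on knots in $S^3$ are now known. The knots that produce them are not. The expected answer extends the Berge Conjecture: a knot with an integral elliptic surgery should lie on a genus two Heegaard surface, primitive on one side and primitive or Seifert on the other \cite[Conjecture 1.7]{prism1}. Doig \cite{doig} asked whether Floer homology can be used to test this for the non-cyclic surgeries, and in particular for her family of dihedral (prism) manifolds.

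Every dihedral manifold contains a Klein bottle. If the manifold is $S^3_r(K)$, the dual knot meets that Klein bottle an odd number of times. We settle the case of one intersection point, with no restriction on the genus, the slope or the homology class.

\begin{thm}\label{thmmain}
Let $K\subset S^3$ bound a once-punctured Klein bottle $P$ with boundary slope $r$, and suppose $S^3_r(K)$ is elliptic. Then the exterior of $P$ is a genus two handlebody, and $K$ is primitive/Seifert with surface slope $r$ on the Heegaard surface $\partial N(P)$. In particular, $K$ has tunnel number at most one.
\end{thm}

Here a curve on the boundary of a genus two handlebody is \emph{primitive} if attaching a 2-handle along it gives a solid torus, and \emph{Seifert} if it gives a Seifert fibered space over the disk with two exceptional fibers.

Theorem~\ref{thmmain} comes from a detection result for the dual knot. A knot $J$ in a rational homology sphere $Y$ is \emph{Floer simple} if $\dim\HFK(Y,J)=|H_1(Y)|$. A \emph{simple} knot in a dihedral manifold is the union of an arc in a certain annulus and an arc in a certain disk; the definition is in Section~\ref{sectsimple}.

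\begin{thm}\label{thmsimple}
Let $Y$ be an elliptic manifold containing a Klein bottle $B$. A Floer simple knot in $Y$ that meets $B$ transversely in one point is simple.
\end{thm}

This identifies the knots in Theorem~\ref{thmmain} and connects them with the Berge knots.

\begin{cor}\label{cormain}
Let $K$, $P$ and $r$ be as in Theorem~\ref{thmmain}.
\begin{enumerate}
\item The dual knot is determined up to isotopy in $S^3_r(K)$ by its homology class. That is, if $(K',P',r')$ also satisfies the hypotheses and some homeomorphism $S^3_r(K)\to S^3_{r'}(K')$ matches the classes of the dual knots up to sign, then $K'$ is $K$ or its mirror image.
\item A two-sided non-separating curve $v\subset P$ is the unknot or a Berge knot. Surgery on $v$ with the framing given by $P$ is a lens space of order $|r|/4$.
\end{enumerate}
\end{cor}

We do not prove the conjecture for all dihedral surgeries. That would require showing that the Klein bottle can always be arranged to meet the dual knot once, and we leave this open.

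\paragraph{Background.} Berge \cite{berge} introduced the primitive/primitive knots and Dean \cite{dean} the primitive/Seifert knots. Greene \cite{greene} determined which lens spaces are integral surgeries, and Gu \cite{gu} treated the tetrahedral, octahedral and icosahedral manifolds. Doig \cite{doig} used correction terms to obstruct all but finitely many dihedral manifolds with first homology of a given order. The dihedral realization problem was then solved by Ballinger, Hsu, Mackey, Ni, Ochse and Vafaee \cite{prism1,prism2,prism3}. These methods recover the manifold and the knot Floer homology of the knot, but not the knot itself.

For lens spaces, the Berge Conjecture is known for knots of tunnel number one by Li, Moriah and Pinsky \cite{lmp}, and for knots of genus at most five by Schmalian and Sivek \cite{ss}. Hedden \cite{hedden} and Rasmussen \cite{ras} showed that it would follow if Floer simple knots in lens spaces were simple. Theorem~\ref{thmsimple} proves a dihedral version of that statement under our hypothesis on $B$.

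Valdez-S\'anchez \cite{valdez} studied spanning Klein bottles of hyperbolic knots. He showed that if $P$ is not $\pi_1$-injective, then its exterior is a handlebody in which $K$ is primitive. Together with \cite[Theorem 2.0.3]{cgls}, this gives Theorem~\ref{thmmain} for hyperbolic knots whose exteriors contain no closed essential surface. The difficulty in general is that the exterior of $P$ may have incompressible boundary, since a 2-handle can turn such a manifold into a solid torus. The hypothesis on $P$ is satisfied by the torus knots $T_{2,2k+1}$, and by any primitive/Seifert knot whose Seifert side is given by the word $x^2y^2$.

Our bound on a complex with only two Alexander gradings is in the spirit of \cite{hedden,ras}. Comparing sutured structures on a knot exterior by bypass triangles is an established technique; see \cite{evz}. Corollary~\ref{cormain}(2) is a geometric counterpart of the linear changemaker lattices found for prism manifolds in \cite{prism3}.

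\paragraph{Outline.} In Section~\ref{sectsimple}, we define simple knots and classify them by homology. Section~\ref{sectsfh} collects the results we need about sutured Floer homology. In Section~\ref{sectrank}, we show that the complement of the knot and the Klein bottle has the smallest possible sutured Floer homology. In Section~\ref{sectdisk}, we turn this into a compressing disk. The proofs are completed in Section~\ref{sectproof}, and Section~\ref{sectques} lists some questions.

\section{Dihedral manifolds and simple knots}\label{sectsimple}

Let $N$ be the orientable twisted $I$-bundle over a Klein bottle $B$, and let $T=\partial N$. Up to isotopy, $B$ contains a unique two-sided non-separating simple closed curve $v$. It lifts to two parallel curves $v_1,v_2$ on $T$.

Suppose $B$ lies in an elliptic manifold $Y$, and write $Y=N\cup_T X$. The torus $T$ is incompressible in $N$, so it compresses in $X$. Since $Y$ is irreducible and $B$ does not embed in a ball, $X$ is a solid torus. Let $m$ be the distance between the meridian of $X$ and $v_1$.

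\begin{lem}\label{lemhom}
Let $Y=N\cup_T X$ with $X$ a solid torus. Then $H_1(Y)$ is finite exactly when $m\geq 1$. In that case $|H_1(Y)|=4m$, the core of $X$ has order $2m$, the group $H_1(Y)/\langle v\rangle$ has order $2m$, and $H_1(X)/\langle v_1\rangle\cong\Zed_m$ injects into it.
\end{lem}

\begin{proof}
We have $H_1(N)=\langle c,v\mid 2v=0\rangle$, and a basis of $H_1(T)$ maps to $v$ and $2c$. If $x$ is the core of $X$, then for some integer $q$
\[H_1(Y)=\langle c,x\mid 2mx=0,\ 2c=qx\rangle,\qquad v=mx.\]
Each claim follows from this presentation.
\end{proof}

Assume $m\geq1$. Let $A\subset N$ be the annulus lying over a two-sided non-separating curve in $B$, with $\partial A=a_1\cup a_2$. Let $D$ be a meridian disk of $X$ meeting each $a_i$ in $m$ points. A \emph{simple knot} is the union of an arc in $A$ from $a_1$ to $a_2$ and an arc in $D$ with the same endpoints.

Given $B$, the pair $(A,D)$ is unique up to isotopy. Sliding the curve once around $B$ exchanges $a_1$ and $a_2$, so we may assume that an oriented simple knot crosses $A$ from $a_1$ to $a_2$.

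\begin{prop}\label{propunique}
For a fixed $B$, homologous oriented simple knots are isotopic.
\end{prop}

\begin{proof}
Orient $a_1$ and $a_2$ to be parallel in $A$. They are then antiparallel in $T$. In the universal cover of $A$, number the lifts of $a_1\cap\partial D$ and of $a_2\cap\partial D$ consecutively by integers. A simple knot $J(x,y)$ is specified by the numbers $x,y$ of the endpoints of a lift of its arc in $A$, and $J(x,y)=J(x+m,y+m)$.

Choose a circle action on $X$ having $a_1,a_2$ as orbits, for which a $1/m$ turn preserves $D$. This turn moves the points of $\partial D$ one step forward on $a_1$ and one step backward on $a_2$. Extending the rotation over a collar of $T$ gives an isotopy from $J(x,y)$ to $J(x+1,y-1)$. So the isotopy class depends only on $x+y$ modulo $2m$.

Increasing $y$ by one changes the homology class by the core of $X$, suitably oriented. The core has order $2m$ by Lemma~\ref{lemhom}, so the homology class determines $x+y$ modulo $2m$.
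\end{proof}

\section{Sutured Floer homology}\label{sectsfh}

All Floer groups have coefficients in $\Fld=\Zed/2$. For a balanced sutured manifold $(W,\gamma)$, the group $SFH(W,\gamma)$ splits over $Spin^c(W,\gamma)$, which is a torsor over $H_1(W)$. For a link exterior with two meridional sutures on each boundary torus, it is the link Floer homology \cite{juhasz1}.

A class in $H^1(W)$, or a properly embedded oriented surface, defines an integer-valued function on $Spin^c(W,\gamma)$ up to an additive constant. We call the resulting summands of $SFH(W,\gamma)$ \emph{levels}. The \emph{width} is the difference between the highest and lowest nonzero levels. We use the following results.

\begin{enumerate}
\item[(S1)] \emph{Decomposition} \cite{juhasz2,juhasz3}. Suppose $\chi(R_+)=\chi(R_-)$ on each component of $\partial W$. Let $S$ be a connected decomposing surface with $\partial S\neq\emptyset$. Assume that in each component of $R(\gamma)$ the closed curves of $\partial S$ are parallel, coherently oriented and homologically nontrivial. Decomposing along $S$ gives a sutured manifold whose $SFH$ is one $S$-level of $SFH(W,\gamma)$, and this identification respects differences of $Spin^c$ structures. The levels obtained from $S$ and $-S$ differ by
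\[\tfrac12|\partial S\cap\gamma|-\chi(S),\]
and all levels outside this range vanish. Here $|\partial S\cap\gamma|$ counts crossings with the sutures.

\item[(S2)] \emph{Parallel sutures} \cite{juhasz3}. Adding two oppositely oriented sutures parallel to a suture $s$ replaces $SFH$ by two copies of itself, whose $Spin^c$ gradings differ by $[s]$.

\item[(S3)] \emph{Orientations} \cite{fjr}. Reversing the orientation of $W$, of $\gamma$, or of both preserves the dimensions of the $Spin^c$ summands, up to conjugating the $Spin^c$ structures.

\item[(S4)] \emph{Surgery triangle} \cite{oszknot,gw}. The sutured Floer groups of the fillings of an unsutured boundary torus along three slopes at pairwise distance one fit into an exact triangle.

\item[(S5)] \emph{Bypass triangle} (due to Honda; see \cite{evz}). Place two sutures on a boundary torus, with each in turn of three slopes at pairwise distance one, and keep all other sutures fixed. The three groups $SFH(-W,-\gamma)$ fit into an exact triangle. The maps are the gluing maps of \cite{hkm}. Each is homogeneous, meaning that it covers an $H_1(W)$-equivariant bijection of $Spin^c$ structures.

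\item[(S6)] \emph{Norm detection} \cite{fjr}. If $W$ is irreducible and $\partial W$ consists of tori, the width of $SFH(W,\gamma)$ with respect to $\Phi\in H^1(W)$ is
\[\min_\Sigma\ \sum_i\max\big\{0,\ \tfrac12|\partial\Sigma_i\cap\gamma|-\chi(\Sigma_i)\big\}.\]
The minimum is over surfaces $\Sigma$ dual to $\Phi$, with components $\Sigma_i$. This holds over $\Fld$ as well as over $\Zed$, because the extreme levels come from taut sutured manifolds and so contain a free summand \cite{juhasz2}.
\end{enumerate}

\section{The Floer homology of the Klein bottle complement}\label{sectrank}

In this section and the next, $Y$, $B$ and $J$ are as in Theorem~\ref{thmsimple}. Choose $N$ so that $J\cap N$ is an $I$-fiber, and let $\beta$ be the arc $J\cap X$. Choose $v\subset B$ disjoint from $J$. The curves $v_1,v_2$ cut $T$ into two annuli, each containing one endpoint of $\beta$.

Let $H=X\setminus N(\beta)$, and let $b\subset\partial H$ be the meridian of $\beta$. The curves
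\[\Gamma=v_1\cup v_2\cup b\]
cut the genus two surface $\partial H$ into two pairs of pants $R_+$ and $R_-$, so $(H,\Gamma)$ is a balanced sutured manifold. Let $\varphi$ be the map $H_1(H)\to H_1(X)\cong\Zed$. Its kernel is generated by $b$, and $\varphi(v_i)=\pm m$.

\begin{thm}\label{thmrank}
With respect to $\varphi$, the group $SFH(H,\Gamma)$ has exactly $m$ nonzero levels. They are consecutive, and each has dimension one.
\end{thm}

\begin{proof}
Group the $\varphi$-levels into their $m$ residue classes modulo $m$. Let $s$ be the largest total dimension of a residue class. The main task is to show that $s\leq2$.

\paragraph{1.} Take a sutured Heegaard diagram for $(H,\Gamma)$ and cap off the boundary circle corresponding to $b$. The result is a diagram for $(X,v_1\cup v_2)$ with the same generators. So the $\varphi$-graded Euler characteristic of $SFH(H,\Gamma)$ equals that of this sutured solid torus, which up to a unit is
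\begin{equation}\label{eqneuler}
1+t+\cdots+t^{m-1}
\end{equation}
(see \cite{fjr}). In particular, every residue class has odd dimension.

\paragraph{2.} Let $W$ be the exterior of the link $J\cup v$ in $Y$. Write $\rho$ for the meridian of $J$, $\mu$ for the meridian of $v$, and $\lambda$ for the longitude of $v$ determined by $B$. The surface $S=B\cap W$ is a pair of pants. Orient it. Since $B$ is non-orientable, the two boundary components of $S$ on $\partial N(v)$ are coherently oriented. With suitable signs,
\[\rho+2\lambda=0\ \text{ in }H_1(W),\qquad \lambda\cdot S=0,\qquad \mu\cdot S=2.\]
Cutting $W$ along $S$ gives $H$, with the two copies of $S$ becoming $R_\pm$.

Put two sutures of slope $\rho$ on $\partial N(J)$. Let $W_0$, $W_1$ and $W_\lambda$ be the sutured manifolds obtained by also putting two sutures on $\partial N(v)$, of slope $\mu_0=\mu$, $\mu_1=\mu+\lambda$ and $\lambda$, respectively. Wherever $\partial S$ is parallel to the sutures, place it in the positive region of $\partial W$.

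Decompose along $\pm S$. Each curve of $\partial S$ that is parallel to the sutures creates one new suture, and the two old sutures on that torus survive. On a torus where $\partial S$ crosses the sutures, each annulus complementary to $\partial S$ ends up with a single suture. So $W_0$ and $W_1$ become $(H,\pm\Gamma)$ with an extra pair of sutures parallel to $b$. The manifold $W_\lambda$ becomes $(H,\pm\Gamma)$ with an extra pair parallel to $b$ and another parallel to one of the $v_i$. By (S1)--(S3):
\begin{itemize}
\item $SFH(W_\lambda)$ lies in two adjacent $S$-levels, each consisting of four copies of $SFH(H,\pm\Gamma)$.
\item For $j=0,1$, the group $SFH(W_j)$ lies in four consecutive $S$-levels, which we number $0,1,2,3$. The \emph{outer} levels $0$ and $3$ each consist of two copies of $SFH(H,\pm\Gamma)$. We call $1$ and $2$ the \emph{inner} levels.
\end{itemize}

By a \emph{block} we mean the summand of one of these three groups given by a coset of $\langle\lambda\rangle\subset H_1(W)$. Each block lies in a single $S$-level.

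The classes $b,v_1,v_2$ map into $\langle\lambda\rangle$. So all copies of a given residue class of $SFH(H,\pm\Gamma)$ lie in the same block. Different residue classes lie in different blocks, because by Lemma~\ref{lemhom}
\[H_1(H)/\langle b,v_1\rangle=\Zed_m\ \text{ injects into }\ H_1(W)/\langle\lambda,\mu\rangle=H_1(Y)/\langle v\rangle.\]
We conclude:
\begin{enumerate}
\item[(a)] Each of the two levels of $SFH(W_\lambda)$ contains a block of dimension $4s$.
\item[(b)] Each block in an outer level of $SFH(W_j)$ has dimension at most $2s$.
\end{enumerate}

\paragraph{3.} Let $Y_j$ be the result of $\mu_j$-surgery on $v\subset Y$, and let $J_j\subset Y_j$ be the image of $J$. Thus $(Y_0,J_0)=(Y,J)$. We claim that $J_1$ is also Floer simple.

Since $\mu_1$ meets $\lambda$ once, $S$ extends to a Klein bottle in $Y_1$ with the same exterior $X$ and the same curves $v_1,v_2$. So $|H_1(Y_1)|=4m$ by Lemma~\ref{lemhom}.

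If we fill $\partial N(v)$ along $\lambda$ instead, $S$ caps off to a disk with boundary $\rho$. The resulting sutured manifold is the connected sum of a closed manifold and a solid torus with two meridional sutures, so its $SFH$ vanishes. By (S4),
\[\dim\HFK(Y_1,J_1)=\dim\HFK(Y,J)=4m.\]
Each $Spin^c$ structure on a rational homology sphere contributes at least one dimension to $\HFK$. So for $j=0,1$, the group $\HFK(Y_j,J_j)$ has dimension exactly one in each $Spin^c$ structure on $Y_j$.

\paragraph{4.} We claim:
\begin{enumerate}
\item[(c)] Each block in an inner level of $SFH(W_j)$ has dimension at most $4$.
\end{enumerate}

The group $G=SFH(W_j)$ is the link Floer homology of $J_j\cup v^j$ in $Y_j$, where $v^j$ is the core of the $\mu_j$-filling. Choose an admissible Heegaard diagram for this link with two basepoints on each component. Form the link Floer complex over $\Fld[U,V]$ that counts disks missing both basepoints of $J_j$, with $U$ and $V$ recording the multiplicities at the two basepoints of $v^j$ \cite{oszlink}. The differential squares to zero, since the $\alpha$- and $\beta$-boundary degenerations each contribute $UV$.

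Cancelling the arrows with coefficient $1$ gives a homotopy equivalent complex $G\otimes\Fld[U,V]$, with differential
\[\partial=\sum_{(k,l)\neq(0,0)}U^kV^l\,\partial_{k,l}.\]
For a suitable labeling of the basepoints, $\partial_{k,l}$ shifts the $Spin^c$ grading by $(k-l)\mu_j$, and hence the $S$-level by $2(k-l)$. There are only four levels, so $\partial_{k,l}=0$ when $|k-l|\geq2$.

It follows that setting $(U,V)=(1,0)$ or $(0,1)$ gives the complex $(G,\partial_{1,0})$ or $(G,\partial_{0,1})$. Either specialization forgets one basepoint of $v^j$ and leaves the other as a free basepoint. So both complexes have homology $\HFK(Y_j,J_j)\otimes\Fld^2$, compatibly with the splitting over $Spin^c(Y_j)$. The coefficient of $UV$ in $\partial^2=0$ gives
\begin{equation}\label{eqnanti}
\partial_{1,0}\,\partial_{0,1}+\partial_{0,1}\,\partial_{1,0}=0.
\end{equation}

Let $C$ be a block in an inner level. Consider the summand of $G$ given by the coset of $\langle\lambda,\mu\rangle$ that contains $C$. It meets only the levels $\{0,2\}$ or only the levels $\{1,3\}$. So it is $C\oplus O$, where $O$ is a block in an outer level.

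This summand is preserved by $\partial_{1,0}$ and $\partial_{0,1}$. By Lemma~\ref{lemhom}, its coset accounts for exactly two $Spin^c$ structures on $Y_j$. By Step~3, its homology with respect to either differential has dimension $4$. The two differentials therefore have the same rank $e$ on it, and
\[\dim C+\dim O-2e=4.\]

One differential maps $C$ to $O$ and vanishes on $O$. The other maps $O$ to $C$ and vanishes on $C$. By \eqref{eqnanti}, the composition $C\to O\to C$ is zero, so $2e\leq\dim O$. Hence $\dim C\leq4$, which proves (c).

\paragraph{5.} The slopes $\mu_0,\mu_1,\lambda$ have pairwise distance one, so (S5) applies. The maps are homogeneous. By exactness at $W_\lambda$ and (S3), the dimension of a block of $SFH(W_\lambda)$ is at most the sum of the dimensions of the corresponding blocks of $SFH(W_0)$ and $SFH(W_1)$.

Take the two blocks provided by (a). They lie in adjacent levels, and so do the corresponding blocks of $SFH(W_0)$. The outer levels of $SFH(W_0)$ are not adjacent, so at least one of these corresponding blocks lies in an inner level or is zero. For that one, (b) and (c) give
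\[4s\leq 4+\max\{4,\,2s\}.\]
Thus $s\leq2$. By Step~1, every residue class has dimension exactly one. There is then no cancellation in \eqref{eqneuler}, and the theorem follows.
\end{proof}

\section{A meridian disk missing the knot}\label{sectdisk}

We would like to deduce from Theorem~\ref{thmrank} that $\varphi$ is dual to a disk. We cannot read this off directly: when the boundary has genus two, the width of $SFH$ can be smaller than the sutured Thurston norm \cite{fjr}. However, $R_\pm$ have Euler characteristic $-1$. If we glue them together, we get a manifold with toroidal boundary whose $SFH$ has only two levels, and both are known.

\begin{prop}\label{propdisk}
There is a meridian disk $E$ of $X$, disjoint from $\beta$, whose boundary meets each of $v_1$ and $v_2$ in exactly $m$ points. The arc $\beta$ is unknotted in the ball obtained by cutting $X$ along $E$.
\end{prop}

\begin{proof}
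We first construct the glued manifold. The exterior $H$ of an arc in a solid torus is irreducible. The $v_i$ have infinite order in $H_1(H)$. So does $b$, because $H_1(H)$ has rank at least two while $H_1(H)/\langle b\rangle\cong\Zed$. Every essential simple closed curve in a pair of pants is boundary parallel, so $R_+$ and $R_-$ are incompressible in $H$.

Let $Z$ be the oriented manifold obtained by gluing $R_+$ to $R_-$, matching the two boundary circles adjacent to each suture. Let $R\subset Z$ be the resulting pair of pants. Then $Z$ is irreducible. Its boundary consists of three tori $T_1,T_2,T_b$, which meet $R$ in $v_1,v_2,b$. Since $Z$ is irreducible and is not a solid torus, these tori are incompressible.

Give $Z$ the sutures $\gamma$ consisting of two curves parallel to $\partial R$ on each torus. By (S1) and (S2), $SFH(Z,\gamma)$ lies in two adjacent $R$-levels. Each is obtained from $SFH(H,\pm\Gamma)$ by doubling three times, with shifts $v_1$, $v_2$ and $b$.

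The group $H_1(R)$ is generated by $\partial R$, so the restrictions of $\varphi$ to $R_+$ and $R_-$ agree under the gluing. Hence $\varphi$ extends to a class $\Phi\in H^1(Z)$. By Theorem~\ref{thmrank}, the extreme values of $\Phi$ on each $R$-level differ by
\[(m-1)+m+m+0=3m-1.\]
Adding the dual of $R$ to $\Phi$ shifts one of these two ranges by one relative to the other. So we may choose $\Phi$ to make the ranges coincide. Then $SFH(Z,\gamma)$ has $\Phi$-width $3m-1$.

By (S6), there is a surface $\Sigma$ dual to $\Phi$ that realizes the minimum $3m-1$. Cap off inessential boundary curves, join adjacent oppositely oriented boundary curves by annuli, and discard spheres and boundary-parallel disks. None of this increases the quantity being minimized. Now every component of $\Sigma$ has non-positive Euler characteristic, and $\partial\Sigma$ is coherently oriented on each torus.

After an isotopy, $\partial\Sigma$ meets each $v_i$ in $m$ points and each suture on $T_i$ in $m$ points. On $T_b$ it is empty or parallel to $b$, and it misses $b$ and the sutures. Thus $|\partial\Sigma\cap\gamma|=4m$, and
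\[\chi(\Sigma)=2m-(3m-1)=1-m.\]

Use an innermost disk argument to remove the circles of $\Sigma\cap R$ that are inessential in $R$. The points of $\partial\Sigma\cap v_i$ all have the same sign, so $\Sigma\cap R$ contains exactly $m$ arcs, each joining $v_1$ to $v_2$. Any remaining circles miss these arcs and are therefore parallel to $b$.

Cut $\Sigma$ along $R$ to get a surface $\Sigma'\subset H$ dual to $\varphi$, with
\[\chi(\Sigma')=\chi(\Sigma)+m=1.\]
Some component $E$ of $\Sigma'$ is a disk. Its boundary is not parallel to $b$, since $b$ has infinite order in $H_1(H)$.

Apart from curves parallel to $b$, the boundary of $\Sigma'$ is made of the copies of the $m$ arcs in $R_\pm$, joined across the sutures. Viewed in $T$, this multicurve crosses $v_1$ and $v_2$ coherently $m$ times each. Its total class is the meridian of $X$, which is primitive, so it is a single curve. This curve is $\partial E$, and $E$ is the required disk.

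Finally, decompose $(H,\Gamma)$ along $E$. The solid torus $(X,v_1\cup v_2)$ becomes a ball with one suture, and this suture separates the endpoints of $\beta$. So $(H,\Gamma)$ becomes the exterior of a knot $J'\subset S^3$ with two meridional sutures, where $J'$ is the closure of $\beta$ in that ball. By (S1), $\HFK(S^3,J')$ is a single $\varphi$-level of $SFH(H,\Gamma)$. By Theorem~\ref{thmrank}, it has dimension at most one. Knot Floer homology detects the unknot \cite{oszgenus}, so $\beta$ is unknotted.
\end{proof}

\section{Proof}\label{sectproof}

\begin{proof}[Proof of Theorem~\ref{thmsimple}]
Choose a curve in $B$ parallel to $v$ and passing through $J\cap B$. Let $A\subset N$ be the annulus over it, so that $J\cap N$ is an arc in $A$ from $a_1$ to $a_2$. The curves $a_1$ and $a_2$ are cores of the two annuli of $T\setminus(v_1\cup v_2)$, and they pass through the endpoints of $\beta$.

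The curve $\partial E$ from Proposition~\ref{propdisk} crosses each of these annuli in $m$ spanning arcs. After an isotopy supported away from the endpoints of $\beta$, it meets each $a_i$ in $m$ points.

The annulus $T\setminus\partial E$ is now crossed by $2m$ arcs of $a_1\cup a_2$, and the endpoints of $\beta$ lie on two different ones. Choose a core of this annulus that meets each arc once and passes through both endpoints. It bounds a meridian disk $D$ of $X$ disjoint from $E$. Since $\beta$ is unknotted in the ball $X\setminus E$, it is isotopic rel endpoints to an arc in $D$. So $J$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $Y=S^3_r(K)$, and let $J$ be the dual knot. The surface $P$ caps off to a Klein bottle $B\subset Y$ that meets $J$ once. By Lemma~\ref{lemhom}, $|r|=4m$.

An elliptic manifold is an $L$-space \cite{oszlens}. The dual of an integral $L$-space surgery on a knot in $S^3$ is Floer simple unless $|r|=2g(K)-1$ \cite{hedden,ras}. Since $r$ is even, $J$ is Floer simple.

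By Proposition~\ref{propdisk}, $\beta$ is a boundary-parallel arc in $X$. So $H$ is a genus two handlebody and $b$ is primitive in it.

The manifold $H$ is also the exterior of $P$ in $S^3$, and $N(P)$ is a genus two handlebody. The curve $b\subset\partial N(P)$ is isotopic to $K$ and has surface slope $r$. Attaching a 2-handle to $N(P)$ along $b$ gives $N$, which is Seifert fibered over the disk with two exceptional fibers of order two. Thus $K$ is primitive/Seifert. Being primitive in $H$, it is isotopic to a core of $H$, so it has tunnel number at most one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
(1) Since $H_1(Y)$ is cyclic, any two Klein bottles in $Y$ are isotopic \cite{rubinstein}. By Theorem~\ref{thmsimple}, both dual knots are simple, and by Proposition~\ref{propunique} they are isotopic. So $K$ and $K'$ have homeomorphic exteriors, and they agree up to mirroring by \cite{gl}.

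(2) Let $L$ be the result of $\lambda$-surgery on $v\subset S^3$. In $L$, the pair of pants $S$ caps off to a disk bounded by $K$, and this disk induces the framing $r$. So performing both surgeries gives $L\,\#\,(S^1\times S^2)$.

On the other hand, $\lambda$-surgery on $v\subset N$ gives the connected sum of $S^1\times S^2$ and a solid torus with meridian $v_1$. So performing both surgeries also gives $L'\,\#\,(S^1\times S^2)$, where $L'$ is the filling of $X$ along $v_1$. This is a lens space of order $m$, or $S^3$ if $m=1$. By uniqueness of prime decompositions, $L\cong L'$.

An arc in $P$ crossing $v$ once thickens to a meridian disk of $N(P)$ that meets $v$ once. So $v$ is a core of $N(P)$. Since $H$ is a handlebody, $v$ has tunnel number at most one. If $m=1$, then $v$ is the unknot by \cite{gl}. Otherwise it is the unknot or a Berge knot by \cite{lmp}.
\end{proof}

\section{Questions}\label{sectques}

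Does every knot with an integral dihedral surgery bound a once-punctured Klein bottle of that slope? By Theorem~\ref{thmmain} and Corollary~\ref{cormain}, a positive answer would classify all integral dihedral surgeries. Our argument uses the single intersection point twice: to limit the number of $S$-levels, and to make the $\lambda$-filling vanish in Step~3.

Every lens space of even order, and every octahedral manifold, contains an incompressible one-sided surface. If a Floer simple knot meets such a surface once, must it have tunnel number one? The analogue of $S$ then has higher genus, so there are more levels and the estimate in Step~4 does not apply.

Which Berge knots occur as the curve $v$ in Corollary~\ref{cormain}? A direct answer could give a geometric explanation of the families of prism manifolds found in \cite{prism1,prism2,prism3}.

\end{document}
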